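\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A finite test for asymptotic Chow stability]{A finite test for asymptotic Chow stability of spherical varieties of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a uniformly K-stable polarized spherical variety, we show that Chow semistability and polystability at all large levels are governed by the product test configurations and by a finite list of convex functions, whose Chow weights are rational functions of the level.
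No assumption is made on the rank or on the singularities.
In particular, both properties are eventually constant.
This extends to every rank a theorem of Delcroix, Lee and Yotsutani in rank one.
\end{abstract}

\maketitle

\section{Introduction}

A polarized variety \((X,L)\) is Chow semistable at level \(k\) if the Chow form of its embedding by \(L^{\otimes k}\) is semistable in the sense of geometric invariant theory~\cite{Mum}.
Asymptotic Chow stability therefore consists of infinitely many conditions, on spaces of growing dimension.
The Chow weight of a fixed degeneration has an eventually constant sign, but the worst degeneration may change with \(k\).
This lack of uniformity, discussed by Ross and Thomas~\cite{RT}, makes the notion hard to test.

For manifolds with a cscK metric, the analytic results of Donaldson and Mabuchi show that only product test configurations matter~\cite{Don01,Mab}.
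Singularities impose further conditions, found by Mumford~\cite[\S3]{Mum} and recently studied by Ma and Smirnov~\cite{MS}.
For uniformly K-stable toric varieties, Lee and Yotsutani gave a sufficient condition in terms of triangulations of the vertex cones~\cite{LY}.

Let now \(X\) be a projective spherical \(G\)-variety of dimension \(n\) and \(L\) an ample \(G\)-linearized line bundle, with moment polytope \(\Delta\) and valuation cone \(\mathcal V\).
Decompose \(H^0(X,L^{\otimes k})=\bigoplus_\lambda W_{k,\lambda}\) into irreducible summands, let \(p_k\) be its dimension, and let \(\mu_{\mathrm{DH}}\) be the Duistermaat--Heckman probability measure.
Delcroix, Lee and Yotsutani~\cite{DLY} proved that Chow stability at level \(k\) is determined by the sign of
\[
\mathcal C_k(f)=\frac1{p_k}\sum_\lambda f(\lambda/k)\dim W_{k,\lambda}-\int_\Delta f\,d\mu_{\mathrm{DH}}
\]
on convex functions with slopes in \(-\mathcal V\).
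For K-polystable varieties of rank one, they reduced asymptotic Chow stability to finitely many polynomial tests~\cite[Theorem~1.4]{DLY}.
Their argument writes a convex function of one variable as a sum of functions with a single break, which is not possible in several variables.

In this article we remove the restriction on the rank.
The test functions are the following.

\begin{defn}
A \emph{hinge} \(h\) is a sequence of functions on \(\Delta\) of the form
\[
h_k(x)=\max\Bigl(0,\ \max_{1\le j\le q}\bigl(\langle w_j,x\rangle-\max_\Delta w_j+c_j/k\bigr)\Bigr),
\]
where \(q\ge1\), the \(w_j\in-\mathcal V\) are nonzero and rational, and the \(c_j\) are positive rational numbers, all independent of \(k\).
\end{defn}

For large \(k\), the number \(kp_k\,\mathcal C_k(h_k)\) is given by a Laurent polynomial \(U_h(k)\), see Lemma~\ref{lem:laurent}.

\begin{thm}[Finite test]\label{thm:main}
Let \((X,L)\) be a \(G\)-uniformly K-stable polarized spherical variety of any rank.
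There is a finite set \(\mathcal H\) of hinges such that, for every sufficiently large \(k\), the variety is Chow semistable (respectively, polystable) at level \(k\) if and only if
\begin{enumerate}
\item \(\mathcal C_k\) vanishes on affine functions with slope in \(\Lin(\mathcal V)=\mathcal V\cap(-\mathcal V)\), and
\item \(U_h(k)\ge0\) (respectively, \(U_h(k)>0\)) for every \(h\in\mathcal H\).
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Such a variety is asymptotically Chow semistable if and only if condition \textup{(1)} holds at \(n\) distinct levels and each \(U_h\), \(h\in\mathcal H\), is zero or has positive leading coefficient.
It is asymptotically Chow polystable if and only if, in addition, none of these \(U_h\) is zero.
If it is Chow semistable (respectively, polystable) at infinitely many levels, then it is so at all large levels.
\end{cor}

In rank one, K-polystability implies \(G\)-uniform K-stability~\cite[Theorem~3.1]{Del1}, so all the varieties of~\cite[Theorem~1.4]{DLY} are covered.
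The same implication holds in every rank for \(\mathbb Q\)-Fano spherical varieties polarized by a multiple of \(-K_X\), see~\cite[Theorem~1.3]{LLW}.
Some stability hypothesis is necessary: the K-unstable polarizations of the \(G_2\)-variety in~\cite[\S7.7]{DLY} pass every hinge test.
We do not know whether K-polystability suffices in general.
The set \(\mathcal H\) depends only on the local data at the faces of \(\Delta\).
It is constructed from radii obtained by compactness, so unlike in rank one we have no closed formula for it.

Each face of \(\Delta\) carries a local inequality of Mumford type.
The difficulty lies in its equality cases, which do occur~\cite[\S7.6]{DLY}, and which in higher rank may occur along several adjacent faces.
The central result, Theorem~\ref{thm:local}, is that the minimizers of the local problems lie in a finite-dimensional space.
To prove it, we read minimality as the existence of a transport from the continuous measure to the lattice measure.
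Such transports were used for toric K-stability by Sz\'ekelyhidi~\cite[\S4.2]{Sze}.
One step, Lemma~\ref{lem:wall}, controls the lattice discrepancy on a wall by testing from both sides.
Yotsutani~\cite{Yot} uses that idea for toric subdivisions with a fixed number of cells, whereas here the number of cells is what must be bounded.

Section~\ref{sec:setup} introduces the local problems.
Section~\ref{sec:sums} splits a Chow weight into contributions of the faces.
Section~\ref{sec:local} bounds the local minimizers, and Section~\ref{sec:global} proves Theorem~\ref{thm:main}.

\section{Chow weights and transversal cones}\label{sec:setup}

\subsection{Notation}

We refer to~\cite[\S2]{DLY} for the spherical data.
Let \(M\) be the weight lattice, whose rank \(r\) we may assume positive, and let \(\chi\) be the weight of a rational eigensection of \(L\).
We translate \(\Delta\) by \(-\chi\) into \(M_{\mathbb R}\) and work on \(k\Delta\).
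Let \(\Gamma\) be the cone spanned by the spherical roots.
A function is \emph{admissible} if it is the maximum of finitely many affine functions with slopes in \(-\mathcal V\), that is, with slopes nonnegative on \(\Gamma\).

Let \(\varpi\) be the half-sum of the positive roots.
For each positive root \(\alpha\) not orthogonal to \(\chi+\Delta\), put \(a_\alpha(x)=\langle k\chi+x,\alpha^\vee\rangle/\langle\varpi,\alpha^\vee\rangle\), which is nonnegative on \(k\Delta\).
Set
\[
W=\prod_\alpha(1+a_\alpha),\qquad P=\prod_\alpha a_\alpha,\qquad Q=\sum_\alpha\prod_{\beta\ne\alpha}a_\beta,
\]
and write \(P_1,Q_1\) for \(P,Q\) at \(k=1\).
Then \(\deg P=n-r\), and \(W\) gives the dimensions of the irreducible summands.
Define
\[
D(u)=\sum_{k\Delta\cap M}Wu-\int_{k\Delta}Pu,\qquad
J_k(u)=D(u)-(\theta_k-1)\int_{k\Delta}Pu,
\]
where \(\theta_k=p_k/\int_{k\Delta}P=1+\bar s/k+O(k^{-2})\).
Thus \(J_k(f)=p_k\,\mathcal C_k(f(k\,\cdot))\).

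We use two known criteria.
By~\cite[Theorem~6.4]{DLY}, if \(L^{\otimes k}\) is very ample, Chow semistability at level \(k\) means that \(J_k\ge0\) on rational admissible functions.
Polystability means that moreover equality holds only for affine functions with slope in \(\Lin(\mathcal V)\).
By~\cite[Theorem~1.1]{Del2}, \(G\)-uniform K-stability means that for some \(\varepsilon>0\) and all admissible \(f\) on \(\Delta\),
\begin{equation}\label{eq:unif}
\mathcal L(f):=\int_{\partial\Delta}fP_1\,d\sigma+2\int_\Delta f(Q_1-\bar sP_1)\ \ge\ \varepsilon\inf_l\int_\Delta(f-l)P_1 .
\end{equation}
Here \(d\sigma\) is normalized by the lattice, and \(l\) runs over the affine minorants of \(f\) with slope in \(\Lin(\mathcal V)\).

Call a facet \emph{toric} if no \(a_\alpha\) vanishes on it.
A toric facet spans a lattice hyperplane.
Indeed, if \(c_F\) is the value on a facet \(F\) of its primitive outer normal, the coefficient of \(k^{n-1}\) in \(p_k\) is \(\int_\Delta Q_1+\sum_F(\frac12-\{kc_F\})\int_FP_1\,d\sigma\), and it cannot depend on \(k\).

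\subsection{Transversal cones}

Until the end of Section~\ref{sec:global}, \(k\) runs through one residue class modulo a common denominator of the vertices of \(\Delta\).
Faces are always nonempty and proper.

For a face \(F\), divide \(M_{\mathbb R}\) by the directions of \(F\) and take the image of \(kF\) as origin.
The image of \(k\Delta\) generates a pointed cone \(C_F\), and the image \(\Lambda_F\) of \(M\) is a translate of a lattice.
Neither depends on \(k\).
We still write \(\Gamma\) for the image of \(\Gamma\), and we identify functions with their pullbacks.
Let \(\ell_F\) be the sum of the primitive linear forms defining the facets of \(C_F\).

Let \(W_F,P_F\) be the factors of \(W,P\) given by the \(a_\alpha\) vanishing on \(kF\), and let \(\omega_F=P/P_F\).
Put
\[
D_F(u)=\sum_{C_F\cap\Lambda_F}W_Fu-\int_{C_F}P_Fu,\qquad m_F=\int_{kF}\omega_F .
\]
Measures are normalized by the lattices, and a vertex has mass one.
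Note that \(m_F=o(m_{F'})\) if \(F\subsetneq F'\).
Fix a smooth nonincreasing function \(\zeta\), equal to \(1\) on \([0,1]\) and to \(0\) on \([2,\infty)\).
If \(u\) has noncompact support, \(D_F(u)\) means \(\lim_{T\to\infty}D_F(\zeta(\ell_F/T)u)\).

We call \(F\) \emph{semistable} if \(D_F\ge0\) on compactly supported admissible functions.

\begin{lem}\label{lem:laurent}
For every hinge \(h\), the number \(kp_k\,\mathcal C_k(h_k)\) is a Laurent polynomial \(U_h(k)\) for all large integers \(k\).
If some face is not semistable, then some \(U_h\) has negative leading coefficient.
\end{lem}

\begin{proof}
The number in question is \(J_k(f)\), where \(f=kh_k(\cdot/k)\).
The invariant valuation \(-w_j\) takes the value \(k\max_\Delta w_j-\langle w_j,m\rangle\) on the summand indexed by \(m\).
Hence the summands with \(f(m)\le t\) span \(H^0(X,L^{\otimes k}\otimes I_t)\), where the ideal \(I_t\) consists of the functions of valuation at least \(c_j-t\) for each \(j\).
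There are finitely many such ideals, so \(\sum Wf=\int_0^\infty\chi(L^{\otimes k}\otimes\mathcal O_X/I_t)\,dt\) is a polynomial for large \(k\).
So is \(\int Pf\), because the domains of affinity of \(f\) are defined by inequalities with fixed slopes and constant terms affine in \(k\).
Finally, \(\theta_k\) is a Laurent polynomial for large \(k\).

Suppose \(D_F(f)<0\) for a compactly supported admissible \(f\), which we may take rational.
Its pullback to \(k\Delta\) comes from a hinge.
Summing along \(F\) gives \(J_k(f)=m_F(D_F(f)+o(1))\), since a bounded neighborhood of the boundary of \(kF\) has weight \(o(m_F)\).
\end{proof}

\subsection{Models}

\begin{defn}
Given bounded admissible functions \(g_{F'}\) on \(C_{F'}\) for \(F'\supsetneq F\), put \(g_F^0=\max(0,\max_{F'\supsetneq F}g_{F'})\).
A \emph{competitor} is an admissible function on \(C_F\) equal to \(g_F^0\) outside a compact set.
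A \emph{model} is a family \(g=(g_F)\) in which every \(g_F\) is a competitor.
It defines the function \(g^{(k)}=\max_Fg_F\) on \(k\Delta\).
\end{defn}

A competitor \(f\) is bounded and convex, hence nonincreasing in the directions of \(C_F\).
Each \(g_{F'}\) is constant along an edge of \(C_F\), and moving to infinity along that edge gives \(f\ge g_F^0\).
For a nonzero rational model, \(g^{(k)}=kh_k(\cdot/k)\) for a hinge \(h\).

We denote an edge of \(C_F\) by its primitive vector \(e\), and write \(g_e\) for the function attached to the corresponding face of \(\Delta\), with \(g_e=0\) if \(F\) is a facet.
For small \(c>0\), the interiors in \(C_F\) of the sectors
\[
S_e=\{x\in C_F: x-c|x|e\in C_F\}
\]
cover \(C_F\setminus\{0\}\).

Suppose that \(g_{F'}=g_{F'}^0\) on \(\{\ell_{F'}>\rho_{F'}\}\) for every \(F'\).
In the maxima defining \(g^{(k)}(x)\) and \(g_F^0(x)\), we may then discard the faces with \(\ell_{F'}(x)>\rho_{F'}\).
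This has three consequences, uniform once the radii \(\rho_{F'}\) are fixed.
\begin{itemize}
\item[(L1)] These functions vanish at distance at least some \(t_0\) from the boundary.
\item[(L2)] They equal \(g_{F'}\) at bounded distance from the face corresponding to \(F'\), far enough from the boundary of that face.
\item[(L3)] For any \(c>0\), we have \(g_F^0=g_e\) on \(S_e\) outside a compact set.
\end{itemize}

\section{Lattice sums near the faces}\label{sec:sums}

In this section \(\Pi\) is either \(k\Delta\) or a cone \(C=C_F\), with its own lattice and its own \(W,P,D\).
Constants implicit in \(\lesssim\) and \(\asymp\) are uniform along the sequences considered.

\subsection{Two discrepancy estimates}

Put \(d(x)=1+\dist(x,\partial\Pi)\) and \(\Pi^\circ=\{d\ge1+t_0\}\).
Let \(u^\#(x)\) be the supremum of \(|u|\) within distance \(r\) of \(x\), and set
\[
\gamma=W-P+Wd^{-2},\qquad \|u\|=\int_\Pi\gamma\,u^\# .
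\]
Since \(W\) and \(\gamma\) change by bounded factors under bounded displacements, any other radius gives an equivalent norm.
From \(a_\alpha\ge0\) and \(W-P\asymp W\sum_\alpha(1+a_\alpha)^{-1}\) we get, on \(\Pi\),
\begin{equation}\label{eq:W}
|\nabla^jW|\lesssim Wd^{-j},\qquad W(x)-W(x')\lesssim|x-x'|\,(W-P)(x).
\end{equation}
Let \(\square_m\) be the unit cube centered at a lattice point \(m\).
Extend \(u\) by zero and put \(\mathfrak d_m(u)=W(m)u(m)-\int_{\square_m}Pu\), so that \(D(u)=\sum_m\mathfrak d_m(u)\).

\begin{lem}\label{lem:first}
Let \(u\) be bounded with compact support in \(C\).
Assume that, on \(C^\circ\), it is nonnegative and nonincreasing along \(C\).
Then
\[
\sum_m|\mathfrak d_m(u)|\lesssim\|u\|,\qquad
\sum_m|m|\,|\mathfrak d_m(u)|\lesssim\|(1+|x|)u\|+\int Wu^\# .
\]
\end{lem}

\begin{proof}
The terms with \(d(m)\) bounded are controlled directly by the norm.
Choose a lattice vector \(e_0\) with \(e_0\pm\square_0\subset C\).
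For the other terms,
\[
|\mathfrak d_m(u)|\lesssim(W-P)(m)u^\#(m)+W(m)\bigl(u(m-e_0)-u(m+e_0)\bigr).
\]
Sum by parts in the direction \(e_0\), with or without the factor \(|m|\), and use~\eqref{eq:W}.
\end{proof}

\begin{lem}\label{lem:second}
Let \(b\ge0\) be convex on \(\Pi^\circ\).
Let \(\psi\) be smooth, compactly supported where \(d\) is large, with \(|\nabla^j\psi|\lesssim Wd^{-j}\) for \(j\le2\).
Fix a small \(c>0\) and let \(Z\) be the union of the balls of radius \(c\,d(x)\) centered at \(x\in\operatorname{supp}\psi\).
Then \(|\sum\psi b-\int\psi b|\lesssim\int_ZWb\,d^{-2}\).
\end{lem}

\begin{proof}
By a partition of unity, assume that \(\psi\) is supported in a ball of radius \(cd/4\), on which \(d\) and \(W\) are comparable to constants.
If \(\beta\) is the average of \(b\) on the doubled ball, convexity gives \(b\lesssim\beta\) and \(|\nabla b|\lesssim\beta/d\) near the support.
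By symmetry of the cube, \(|\psi b(m)-\int_{\square_m}\psi b|\) is bounded by a constant times
\[
W\beta d^{-2}+W\sum_e\bigl(b(m+e)+b(m-e)-2b(m)\bigr),
\]
where \(e\) runs over the vectors with coordinates \(\pm1\).
Along each of the \(O(d^{\dim\Pi-1})\) lines parallel to \(e\), the second differences telescope to \(O(\beta/d)\).
\end{proof}

\subsection{Profiles}

We consider sequences of functions \(u\) of two types, omitting the index.
\begin{itemize}
\item[(I)] \(\Pi=k\Delta\) with \(k\to\infty\), and \(u=f-g^{(k)}\), where \(f\ge0\) is admissible and \(g\) is a model.
\item[(II)] \(\Pi=C\) has dimension at least two, and \(u=\ell\one_B/a\), where \(B=\{f>g^0\}\) for a competitor \(f\). Here \(\ell\asymp1+|x|\) is a fixed affine function, \(a\to\infty\), and \(\int W\one_B^\#=o(a)\).
\end{itemize}
In both cases we assume that the functions \(g_F\) involved have fixed radii \(\rho_F\) and are affine on the chambers of fixed finite hyperplane arrangements.
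We also assume that
\begin{equation}\label{eq:trace}
\|u\|=1,\qquad\int_{\{d\le T\}}Wu^\#\lesssim T\quad\text{for all }T\ge1 .
\end{equation}

Limits of sequences, written \(\lim\), are taken along a fixed nonprincipal ultrafilter.
Thus bounded sequences of numbers, convex functions, convex sets or measures converge.
We may regard as constant the maximal domains of affinity \(\tau\) of \(g_F\), called its \emph{cells}, as well as the cones \(\Gamma_\tau\subset\Gamma\) annihilated by the corresponding slopes.
A function on \(C_F\) is \emph{\(g_F\)-convex} if on each closed cell \(\tau\) it is convex and nondecreasing along \(\Gamma_\tau\).

Let \(F\) be a face of \(\Pi\), of positive dimension in type (II), and let \(\omega_F=P/P_F\).
Let \(F(T)\) be the set of points of \(F\) at distance at least \(T\) from its relative boundary, with \(F(T)=F\) for a vertex.
Realize \(C_F\) in a lattice complement of the directions of \(F\).
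The \emph{profile} of \(u\) along \(F\) and its \emph{interior mass} are
\[
u_F(y)=\lim_{T\to\infty}\lim\int_{F(T)}u(s+y)\,\omega_F(s)\,ds,\qquad
\iota(u)=\lim_{T\to\infty}\lim\int_{\{d\ge T\}}(W-P)u\ \ge0 .
\]

\begin{prop}\label{prop:split}
\begin{enumerate}
\item Each \(u_F\) is locally bounded and \(g_F\)-convex, and \(\|u_F\|<\infty\). In type \textup{(II)}, \(\sqrt{u_F}\) is convex on each cell.
\item If the numbers \(D_F(u_F)\) exist, then \(\lim D(u)=\sum_FD_F(u_F)+\iota(u)\).
\item Suppose that \(\iota(u)=0\). Let \(u'\) have the same form as \(u\), not necessarily normalized, and equal \(u\) on \(\Pi^\circ\). If all profiles of \(|u'|\) vanish, then \(\lim\|u'\|=0\).
\end{enumerate}
\end{prop}

\begin{proof}
(1) For bounded \(y\) and \(s\in F(T)\), we have \(W(s+y)=\omega_F(s)W_F(y)(1+O(1/T))\), and likewise for \(P\).
Also \(\gamma(s+y)\gtrsim\omega_F(s)\gamma_F(y)\), where \(\gamma_F\) is the weight of the norm on \(C_F\).
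Thus \(\|u\|=1\) gives the existence of \(u_F\) and the stated bounds.
It also shows that the mass of \(u^\#\) over \(F(T)\setminus F(T')\) is small in the limit when \(T'>T\) are large.
Hence \(u_F\) is unchanged by a bounded translation of \(s\), or by using any cutoff between \(\one_{F(T')}\) and \(\one_{F(T)}\).

On \(F(T)\times\tau\), the function \(f-g_F\) is convex and nondecreasing along the lifts of \(\Gamma_\tau\) to \(\Gamma\).
By (L2), this gives \(g_F\)-convexity in type (I) and monotonicity in type (II).
In type (II), it also shows that the complement of \(B\) is convex there.
Replace \(F(T)\) by a translated cone \(s_0+F\) and use polar coordinates \(s=s_0+t\xi\).
Then \(s+y\in B\) if and only if \(t<t_\xi(y)\), where \(t_\xi\ge0\) is convex on \(\tau\).
The integral of \(\ell\,\omega_F\,t^{\dim F-1}\) over this interval is a polynomial in \(t_\xi(y)\) with nonnegative coefficients and no constant term.
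A linear term occurs only if \(F\) is an edge, and it is \(O(\sqrt a)\).
The other terms are squares of nonnegative convex functions, so \(\sqrt{u_F}\) is convex by Minkowski's inequality.

(2) Order the faces of \(\Pi\) by nondecreasing dimension, and put
\[
\zeta_F=\zeta(\ell_F/T_F),\qquad
\varphi_F=\zeta_F\prod_{F'<F}(1-\zeta_{F'}),\qquad
\varphi_\infty=\prod_F(1-\zeta_F).
\]
This is a partition of unity.
After taking \(\lim\), we let the \(T_F\) tend to infinity one at a time, in this order.

On \(\{\ell_F\le2T_F\}\), the product over \(F'<F\) is a cutoff of the kind allowed above.
The lattice sums in \(s\) may be replaced by integrals.
In type (I) this follows from convexity in \(s\), which bounds the oscillation on a unit ball by \(O(1/T)\) times the average of \(|u|\) on the ball of radius \(T/2\).
In type (II) it follows from the monotonicity of \(\one_B\) along the cone \(F\).
So \(D(\varphi_Fu)\) tends to \(D_F(\zeta_Fu_F)\), and then to \(D_F(u_F)\).
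In type (II) the apex contributes nothing, since \(a\to\infty\).

Next, \(\int\varphi_\infty(W-P)u\) tends to \(\iota(u)\).
It remains to show that the sum and the integral of \(\varphi_\infty Wu\) differ by \(O(1/T)+o(1)\), where \(T=\min T_F\).
On the support of \(\varphi_\infty\) we have \(d\gtrsim T\) and \(|\nabla^j\varphi_\infty|\lesssim d^{-j}\).
Dyadic summation of~\eqref{eq:trace} gives
\begin{equation}\label{eq:dyadic}
\int_{\{d\gtrsim T\}}Wu^\#d^{-2}\lesssim1/T .
\end{equation}
Lemma~\ref{lem:second} with \(b=f\) now settles type (I).

In type (II), use a homogeneous partition of unity subordinate to the sectors to write \(\varphi_\infty\ell W=\sum_e\Phi_e\).
On \(C^\circ\), the function \(b(x)=\min\{t\ge0:f(x+te)=0\}\) is finite and convex.
We have \(\one_B(x)=b(x)-b(x+e)\), except on a unit interval of each line parallel to \(e\).
If such an interval meets \(\operatorname{supp}\Phi_e\) at \(x\), it is preceded by a segment of \(B\) of length \(\asymp\ell(x)\) on which \(W\asymp W(x)\).
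The exceptional intervals therefore contribute \(O(\int W\one_B^\#)=o(a)\).

After a translation, we are left with the sum and the integral of \(\psi b\), where \(\psi(x)=\Phi_e(x)-\Phi_e(x-e)\).
On \(S_e\), differentiating any factor of \(\Phi_e\) along \(e\) gains a factor \(1/|x|\), so \(|\nabla^j\psi|\lesssim Wd^{-j}\).
Lemma~\ref{lem:second} bounds the difference by \(\int_ZWb\,d^{-2}\), with \(Z\) in a slightly larger sector.
Write \(b(x)=\int_0^\infty\one_B(x+te)\,dt\).
For \(x\in Z\) and \(x'=x+te\), we have \(W(x)\le W(x')\), \(d(x)\asymp d(x')\) and \(t\lesssim\ell(x')\).
By Fubini's theorem and~\eqref{eq:dyadic}, the bound is \(O(a/T)\).

(3) The contribution of \(\{d\ge T\}\) to \(\lim\|u'\|\) tends to zero as \(T\to\infty\).
This follows from~\eqref{eq:dyadic} and \(\iota(u)=0\), since convexity or monotonicity bounds \(u^\#\) there by a constant times a local average of \(u\).
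For fixed \(T\), the region \(\{d\le T\}\) is covered by bounded neighborhoods of sets \(F(T_F)\), where the \(T_F\) may be chosen as large as we wish, starting from the facets.
On a polytope contained in a chamber, \(\sup|u'|\) is bounded by a constant times the sum of \(|u'|\) at the vertices and the barycenter.
The vanishing of the profiles thus makes each contribution arbitrarily small.
\end{proof}

\section{Minimizers on a transversal cone}\label{sec:local}

In this section all faces are assumed semistable.
By descending induction on \(F\), we call \(g_F\) \emph{optimal} if its \emph{data} \((g_{F'})_{F'\supsetneq F}\) are optimal and it minimizes \(D_F(f-g_F^0)\) among competitors \(f\).

Following~\cite[Definition~4.2]{DLY}, a \emph{decomposition} of \(x\in C_F\) is a finitely supported probability measure \(K\) on \(C_F\cap\Lambda_F\) with barycenter in \(x+\Gamma\).
We write \(Kv\) for the integral of a function \(v\).
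Decompositions exist, since \(k\Delta\subset\operatorname{conv}(k\Delta\cap M)-\Gamma\) for large \(k\) by~\cite[Proposition~4.1]{DLY}.
An admissible \(f\) satisfies \(f(x)\le Kf\), and we say that \(K\) \emph{computes} \(f(x)\) if equality holds.
In that case, for any cell \(\tau\ni x\) of \(f\), the measure \(K\) is supported in \(\tau\) and has barycenter in \(x+\Gamma_\tau\).

\begin{thm}\label{thm:local}
For each face \(F\) there are a radius \(\rho_F\) and a finite rational hyperplane arrangement such that the following holds for all optimal data.
Let \(H_F\) be the space of continuous functions on \(C_F\) that are affine on its chambers.
\begin{enumerate}
\item[(a)] Optimal functions exist. They are the solutions of the linear program which minimizes \(D_F(f\one_{\{\ell_F\le\rho_F\}})\) among admissible \(f\in H_F\) with \(f=g_e\) on \(S_e\cap\{\ell_F>\rho_F\}\) for every edge \(e\).
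\item[(b)] If \(g_F\) is optimal, each value \(g_F(x)\) is computed by a decomposition supported at uniformly bounded distance from \(x\).
\item[(c)] Let \(g_F\) be optimal. Let \(u\) be locally bounded and \(g_F\)-convex, with \(\|u\|<\infty\), and nonnegative if \(F\) is a toric facet. Then \(D_F(u)\) exists and is nonnegative. If it vanishes, then \(u\in H_F\) and \(u=0\) on \(\{\ell_F>\rho_F\}\).
\end{enumerate}
\end{thm}

For a toric facet, \(C_F=\mathbb R_{\ge0}\), \(\Lambda_F=\mathbb Z\) and \(W_F=P_F=1\).
A nonnegative convex function of finite norm is nonincreasing, and the trapezoidal rule shows that \(D_F(u)\) exists and
\begin{equation}\label{eq:toric}
D_F(u)\ge u(0)/2 .
\end{equation}
So the theorem holds, and the only optimal function is zero.

We treat the other faces by descending induction.
We fix \(F\) and omit it from the notation, except in \(\ell_F,\rho_F,H_F\).
Then \(\nu:=\dim C+\deg P\ge2\).

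\subsection{Envelopes and a transport identity}

Consider heights \(h\ge g^0\) on \(C\cap\Lambda\), equal to \(g^0\) on \(\{\ell_F>\rho\}\).
Let \(f_h(x)\) be the infimum of \(Kh\) over the decompositions \(K\) of \(x\).

\begin{lem}\label{lem:env}
The function \(f_h\) is a competitor, and it is the largest admissible function below the heights \(h\).
There are \(\rho'\ge\rho\) and a finite set \(\mathcal A\), depending only on \(\rho\), with the following properties.
On \(\{\ell_F\le\rho'\}\) the infimum is attained with support in \(\mathcal A\).
On \(\{\ell_F\ge\rho'\}\) we have \(f_h=g^0\), and the infimum is attained at bounded distance from \(x\).
\end{lem}

\begin{proof}
Let \(x\in S_e\) be far from the apex, so that \(g^0=g_e\) near \(x\) by (L3).
By (b), a decomposition at bounded distance computes \(g_e(x)\) in the quotient by \(e\).
Lift its support to points near \(x\) with barycenter in \(x+\Gamma\), and replace each of them by a combination of two consecutive lattice points on its line.
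This proves the last assertion.

Choose \(\mathcal A\) so large that it contains the lattice points of \(\{\ell_F\le2\rho'\}\) and supports a decomposition of every point of this polytope, including those just constructed.
By linear programming duality, the minimum of \(Kh\) over decompositions supported in \(\mathcal A\) is admissible on the polytope.
It equals \(g^0\) where \(\ell_F\ge\rho'\), so its extension by \(g^0\) is admissible.
This extension lies below \(h\) and is at least \(f_h\).
Conversely, every admissible function below \(h\) is at most \(f_h\).
\end{proof}

\begin{lem}\label{lem:transport}
Let \(f_1\) be a competitor, let \(x_0\in C\), and let \(\mu\) be the sum of \(P\,dx\) and a unit mass at \(x_0\).
There is a competitor \(f=f_h\) such that
\begin{equation}\label{eq:better}
D(f-g^0)-(f-g^0)(x_0)\le D(f_1-g^0)-(f_1-g^0)(x_0)
\end{equation}
and such that the set \(B=\{f>g^0\}\) has the following property.
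There are decompositions \(K_x\) computing \(f(x)\), measurable in \(x\in B\), and a finitely supported measure \(E\ge0\), with
\begin{equation}\label{eq:transport}
\int_B\bigl(K_xv-v(x)\bigr)\,d\mu(x)=D(v\one_B)+E(v)-(v\one_B)(x_0)
\end{equation}
for every continuous function \(v\).
\end{lem}

\begin{proof}
Minimize the convex function \(\sum W(h-g^0)-\int(f_h-g^0)\,d\mu\) over the finite-dimensional box \(g^0\le h\le f_1\).
A minimizer satisfies~\eqref{eq:better}.
By Lemma~\ref{lem:env}, \(f_h(x)\) is the value of a finite linear program.
Comparing support functions as in~\cite{Aum}, the subgradients are the vectors \(W-\int K_x\,d\mu\), where \(K_x\) is a measurable choice of decompositions attaining \(f_h(x)\).
At a minimizer, one subgradient is nonpositive at every \(m\) with \(h(m)>g^0(m)\), in particular on \(B\).
For \(x\notin B\) we have \(K_xh=g^0(x)\le K_xg^0\), so \(K_x\) does not charge \(B\).
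Hence \(\int_BK_x\,d\mu\) is the sum of the lattice measure \(W\one_B\) and a measure \(E\ge0\).
\end{proof}

\begin{prop}\label{prop:bounded}
The sets \(B\) of Lemma~\ref{lem:transport} lie in a compact set independent of \(f_1\), of \(x_0\) and of the optimal data.
\end{prop}

The proof occupies the next two subsections.
Suppose that there is a sequence of such sets with \(\sup_B|x|\to\infty\), and put
\[
R=1+\dist(0,\{f=0\}).
\]
The set \(\{f=0\}\) is stable under addition of \(C\), so \(d\lesssim R\) on \(B\).
On \(C^\circ\), the set \(B\) is the complement of \(\{f=0\}\).

An affine piece of \(f\) active at a point of \(B\) exceeds \(g^0\) on a nonempty bounded set, so its slope is negative on \(C\setminus\{0\}\).
We may therefore fix a linear form \(w_0\) which is nonnegative on \(\Gamma\) and negative on \(C\setminus\{0\}\).
Put \(\ell=1-w_0\) and \(a=\|\ell\one_B\|\).

\subsection{Control along the faces}

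\begin{lem}\label{lem:faces}
We have \(a\lesssim R^\nu\) and \(\int W\one_B^\#\lesssim R^\nu\).
Consequently \(R\to\infty\).
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:traceB}
\int_{\{d\le T\}}\ell W\one_B^\#\lesssim T(a+R^\nu).
\end{equation}
This is clear where \(|x|\lesssim R\) and where \(d\) is bounded.
From any other point \(x\) with \(\one_B^\#(x)=1\), move backwards along a fixed interior vector of \(C\) to a point \(x'\) at a fixed depth in \(C^\circ\).
Then \(\one_B^\#(x')=1\), \(|x-x'|\asymp d(x)\) and \(\ell(x')\asymp\ell(x)\).
Integrating the bound \(W(x)\lesssim W(x')+T(W-P)(x)\) from~\eqref{eq:W} proves the claim.
Taking \(T\asymp R\) and splitting at \(|x|=AR\), we obtain
\begin{equation}\label{eq:volB}
\int W\one_B^\#\lesssim(AR)^\nu+(a+R^\nu)/A\qquad\text{for every }A\ge1 .
\end{equation}

Suppose that \(a/R^\nu\to\infty\).
This forces \(\dim C\ge2\), and by~\eqref{eq:traceB} and~\eqref{eq:volB} the sequence \(u=\ell\one_B/a\) is of type (II) and satisfies~\eqref{eq:trace}.
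Since \(K_x\ell\le\ell(x)\), identity~\eqref{eq:transport} gives \(D(\ell\one_B)\le(\ell\one_B)(x_0)\).
The right side is \(o(a)\).
Indeed, if \(x_0\in B\cap S_e\) is far from the apex, then by (L3) the set \(B\) contains a segment of length \(\asymp|x_0|\) issuing from \(x_0\) in the direction \(-e\).
Thus \(\lim D(u)\le0\).

By Proposition~\ref{prop:split} and statement (c) for larger faces, \(\iota(u)=0\) and every profile is continuous, piecewise affine and compactly supported.
A nonnegative affine function with convex square root is constant, so all profiles vanish.
Proposition~\ref{prop:split}(3) now contradicts \(\|u\|=1\).

Hence \(a\lesssim R^\nu\), and~\eqref{eq:volB} gives the second bound.
If \(R\) were bounded, we would have \(\gamma\gtrsim1\) on \(B\), hence \(\ell\lesssim a\lesssim1\) on \(B\), contrary to our assumption.
\end{proof}

\subsection{Control near the apex}

We now divide all lengths by \(R\).
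The sets \(\{f=0\}\) converge to a closed convex set \(\Omega=\Omega+C\) at distance one from the apex.
Place the mass \(R^{1-\nu}\mathfrak d_m(\one_B)\) at each rescaled lattice point \(m/R\).

If \(\square_m\) meets the boundary of \(\{f=0\}\) or the layer \(C\setminus C^\circ\), then \(|\mathfrak d_m(\one_B)|\lesssim\sup_{\square_m\cap C}W\).
A ball of rescaled radius \(t\) contains \(O((tR)^{\dim C-1})\) such cubes.
Every other cube contributes \(0\) or \((1+O(1/d))(W-P)(m)\).
Moreover, the first absolute moments of our signed measures are bounded, by Lemmas~\ref{lem:first} and~\ref{lem:faces}.
They therefore converge, without loss of mass at infinity, to a finite signed measure \(\lambda\).
It is the sum of \(Q\one_{C\setminus\Omega}\,dx\) and of a measure on \(\partial\Omega\cup\partial C\) whose density with respect to area is \(O(P)\).

The same count, with the symmetry of the cubes, gives \(R^{1-\nu}D(\varphi\one_B)\to\lambda(\varphi)\) for every continuous, piecewise smooth \(\varphi\) with compact support.
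Taking \(v=1\) in~\eqref{eq:transport}, we find
\begin{equation}\label{eq:mass}
\lim R^{1-\nu}E(1)=-\lambda(C).
\end{equation}

Call \emph{wall} a hyperplane with rational direction which meets the interior of \(C\) and is spanned by a face of \(\Omega\) of codimension one.
There are countably many walls, and their pairwise intersections are \(\lambda\)-negligible.
The next two lemmas thus contradict each other, which proves Proposition~\ref{prop:bounded}.

\begin{lem}\label{lem:off}
The complement of the walls has positive \(\lambda\)-measure.
\end{lem}

\begin{proof}
Suppose that near some point \(\one_B\) is nonincreasing along the vectors \(e_i\) of a lattice basis, and that \(C\) is locally tiled by the parallelepipeds \(m+\sum[0,1)e_i\).
Write \(\lfloor x\rfloor=m\) on this parallelepiped.
For a smooth \(\varphi\ge0\) supported near the point, \(\sum_B\varphi W\ge\int_B(\varphi W)(\lfloor x\rfloor)\,dx\).
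Expand to first order and pass to the limit.
Since \(x-\lfloor x\rfloor\) is periodic with mean \(\frac12\sum e_i\), we get
\begin{equation}\label{eq:sandwich}
\lambda(\varphi)\ge\int_{C\setminus\Omega}\Bigl(\varphi Q-\frac12\sum_i\partial_{e_i}(\varphi P)\Bigr).
\end{equation}

Near a relative interior point of a toric facet, \(g^0=0\), so \(\one_B\) is nonincreasing along \(C\).
Take a basis contained in \(C\) with all but one of its vectors in the facet.
By the divergence theorem,~\eqref{eq:sandwich} shows that \(\lambda\ge\frac12P\one_{C\setminus\Omega}\,d\sigma\) on the facet.
The rest of \(\partial C\) is negligible.

Next, consider a point of \(\partial\Omega\) interior to \(C\), at which \(\Omega\) has a unique inner unit normal \(w\), of irrational direction.
The Euclidean algorithm gives, for any \(\varepsilon>0\), a lattice basis with \(0<\langle w,e_i\rangle<\varepsilon\).
Near the point, the normals of \(\{f=0\}\) are eventually close to \(w\), so~\eqref{eq:sandwich} applies.
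It bounds the density of \(\lambda\) below by \(-O(\varepsilon)P\) in a neighborhood.
As \(\varepsilon\) is arbitrary, \(\lambda\ge0\) on the set of such points.
Almost every other point of \(\partial\Omega\setminus\partial C\) lies on a wall.

Thus \(\lambda\ge0\) off the walls.
The set \(C\setminus\Omega\) is a neighborhood of the apex.
If \(\deg P>0\), then \(\int_{C\setminus\Omega}Q>0\).
Otherwise all facets are toric and have positive measure.
\end{proof}

\begin{lem}\label{lem:wall}
For any finite family of distinct walls \(Y_j\), we have \(\sum_j\lambda(Y_j)\ge\lambda(C)\).
\end{lem}

\begin{proof}
The function \(f\) is invariant under \(\Gamma\cap(-\Gamma)\).
We construct our test functions on the quotient by this subspace, and measure vectors there.
Sums, integrals and areas are still taken in \(C\).

\emph{Step 1: size of the transport.}
Let \(x+b_x\) be the barycenter of \(K_x\), and put
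\[
\sigma(x)=|b_x|+\sum_mK_x(m)\min(|m-x|,|m-x|^2).
\]
The linear forms that are nonnegative on \(\Gamma\) and negative on \(C\setminus\{0\}\) span the dual of the quotient.
Apply~\eqref{eq:transport} to \(v=e^w\), for \(w\) in a finite spanning set of such forms.
By Lemma~\ref{lem:faces}, \(\|\one_B\|\lesssim R^{\nu-1}+a/R\lesssim R^{\nu-1}\).
The right side is therefore \(O(R^{\nu-1})\), by Lemma~\ref{lem:first} and~\eqref{eq:mass}.
Since \(e^t-1-t\gtrsim\min(|t|,t^2)\), the measures \(R^{1-\nu}\sigma\mu|_B\) are locally bounded.
Let \(\eta\) be their limit.

\emph{Step 2: a test function.}
Fix a wall \(Y=\{y=0\}\), with \(\Omega\subset\{y\le0\}\), and coordinates \((s,y)\) adapted to a lattice basis.
The slope of \(y\) is a limit of positive multiples of slopes of \(f\), so it is nonnegative on \(\Gamma\).
It is negative on \(C\setminus\{0\}\), for otherwise \(P\) would have infinite integral on \(C\setminus\Omega\), contrary to Lemma~\ref{lem:faces}.

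For small \(t>0\), put \(\varepsilon(t)=\min_{y\ge t}f>0\).
By convexity,
\begin{equation}\label{eq:eps}
\varepsilon(t)\le\bigl(t/y(x)+o(1)\bigr)f(x)\qquad\text{if }y(x)\ge t .
\end{equation}
The limit \(\Omega_t\) of the convex sets \(\{f\le\varepsilon(t)\}\) thus contains \(\Omega\) and satisfies \(\max_{\Omega_t}y=t\).
Let \(\Phi=Y\cap\bigcap_{t>0}\Omega_t\).
It is a convex body in \(Y\) containing \(\Omega\cap Y\).

Fix a small \(\kappa>0\).
Choose a smooth function \(q\colon Y\to[0,1]\), equal to \(1\) outside a compact subset \(Z\) of the relative interior of \(\Phi\), such that \(\Phi\setminus\{q=0\}\) has area at most \(\kappa\).
Choose \(c>0\) such that the closed \(c\)-neighborhood \(Z'\) of \(Z\) in \(Y\) satisfies \(Z'\times[-c,0]\subset\operatorname{int}\Omega_t\) for all \(t>0\).
For \(0<\delta<c\), put \(\varepsilon=\varepsilon(\kappa\delta)\) and
\[
v=1+\frac y\delta-\frac f\varepsilon,\qquad
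z=\Bigl(1-\kappa-q(s)-\frac{|y|}\delta\Bigr)_+,\qquad
V=\max(v,z).
\]
We record three consequences of~\eqref{eq:eps}.
First, \(f=o(\varepsilon)\) on \(Z'\times[-c,0]\).
Second, \(f\le\kappa\varepsilon\) on \(Z'\times[-c,c']\) for some fixed \(c'>0\).
Third, on \(\{v>0\}\) we have \(-\delta<y\le2\kappa\delta\) and \(f\le\varepsilon(3\kappa\delta)\).
In particular \(0\le V\le1+2\kappa\), and the limit of the support of \(V\) lies in any given neighborhood of \(\Phi\) once \(\delta\) is small.

\emph{Step 3: \(V\) is almost convex for the transport.}
We claim that
\begin{equation}\label{eq:almost}
K_xV-V(x)\ge-O_q(1)\,\sigma(x)\,\one_{\{c'\le y\le\delta\}}(x),
\end{equation}
with a constant independent of \(\delta\).
This is clear if \(V(x)=0\).
If \(V(x)=v(x)\), then \(K_xV\ge K_xv\ge v(x)\), because \(K_xf=f(x)\) and \(K_xy\ge y(x)\).
Otherwise \(z(x)>\max(0,v(x))\).
Then \(s(x)\in Z\) and \(f(x)>\kappa\varepsilon\), so \(c'<y(x)<\delta\).

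In this case, let \(l=f(x)+\beta(y-y(x))+\langle\beta',s-s(x)\rangle\) be an affine piece of \(f\) active at \(x\).
Since \(l\le o(\varepsilon)\) on \(Z'\times\{0\}\), we have \(\beta y(x)\ge(1-o(1))f(x)+c|\beta'|\).
Hence
\[
\beta>0,\qquad f(x)\le2\beta\delta,\qquad|\beta'|\le\beta\delta/c .
\]
As \(l\) is constant along \(b_x\), the \(y\)-component of \(b_x\) is at most \(\delta|b_x|/c\).
Every \(m\) in the support of \(K_x\) satisfies \(l(m)=f(m)\ge0\).
This gives \(y(m)\ge-\delta(2+|s(m)-s(x)|/c)\), and \(y(m)\ge-o(1)\) if \(s(m)\in Z'\).

Put \(\tilde z=1-\kappa-q(s)-y/\delta\), so that \(\tilde z(x)=V(x)\).
If \(y(m)\ge0\), then \(V(m)\ge\tilde z(m)\).
If \(y(m)<0\) and \(s(m)\in Z'\), then \(V(m)\ge v(m)=1-o(1)\ge\tilde z(m)\).
In the remaining case \(|m-x|\ge c\), and \(\tilde z(m)\le O_q(|m-x|)\) while \(V(m)\ge0\).
Thus \(K_xV\ge K_x\tilde z-O_q(\sigma(x))\).
Taylor's formula for \(q\) and the bound on \(b_x\) give \(K_x\tilde z\ge\tilde z(x)-O_q(\sigma(x))\), which proves~\eqref{eq:almost}.

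\emph{Step 4: the weight of \(V\).}
We claim that
\begin{equation}\label{eq:weightV}
\lim R^{1-\nu}D(V\one_B)=\lambda(Y)+O(\kappa)+o_{\delta\to0}(1).
\end{equation}
Write \(V=z+(v_+-z)_+\).
The first term contributes \(\lambda(z)\), which tends to \(\lambda(Y)+O(\kappa)\) as \(\delta\to0\).

For the second term, recall that on a line the sum and the integral of a function differ by at most its variation.
We apply this one coordinate at a time, ending with \(y\).
The complement of \(B\) is a union of boundedly many convex sets, so the factor \(\one_B\) adds only boundedly many jumps on each line.
On lines parallel to \(Y\) the variation is \(O_q(1)\), as \(v\) is concave.
Only the lines with \(|y|\le\delta\) matter, so they contribute \(O_q(\delta)\).
On a line in the direction \(y\), the function \(z\) has at most four affine pieces, so the variation is bounded by a constant times the supremum of \((v_+-z)_+\).
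This supremum is at most \(5\kappa\) over \(\{q=0\}\), at most \(2\) elsewhere, and zero outside a small neighborhood of \(\Phi\).
These lines contribute \(O(\kappa)+o_{\delta\to0}(1)\).
Finally, replacing \(W\) by \(P\) costs \(O(\delta)\).
This proves~\eqref{eq:weightV}.

\emph{Step 5: conclusion.}
Construct \(V_j\) for each \(Y_j\), and apply~\eqref{eq:transport} to \(\max_jV_j\).
This function differs from \(\sum_jV_j\) only within distance \(O(\delta)\) of the intersections \(Y_i\cap Y_j\).
By the variation bound, the difference contributes \(O(\delta)\) to the normalized weight, for fixed cutoffs \(q_j\).
From~\eqref{eq:mass}, \eqref{eq:almost} and~\eqref{eq:weightV} we obtain
\[
-\sum_jO_{q_j}(1)\,\eta(\{0<y_j\le\delta\})\le\sum_j\lambda(Y_j)-(1+2\kappa)\lambda(C)+O(\kappa)+o_{\delta\to0}(1).
\]
The left side tends to zero with \(\delta\).
It remains to let \(\kappa\) tend to zero.
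\end{proof}

\subsection{End of the induction}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:bounded}, all the sets \(B\) lie in \(\{\ell_F\le\rho\}\) for some \(\rho\).
Let \(\rho_F\) be the radius \(\rho'\) of Lemma~\ref{lem:env}, taken large enough for (L3).
Consider the envelopes \(f_h\) with \(h=g^0\) on \(\{\ell_F>\rho\}\).
On \(\{\ell_F\le\rho_F\}\) they are values of a linear program in which \(h\) enters only the objective, so their cells belong to a finite list of rational polyhedra.
Elsewhere they agree with functions \(g_e\).
We may thus choose the arrangement so that \(H_F\) contains all of them.

By~\eqref{eq:better} with \(x_0\) far away, each competitor can be replaced by one of these envelopes without increasing \(D\).
The program in (a) is therefore feasible and computes the infimum over all competitors.
Its recession directions are compactly supported admissible functions, so it has a solution because \(F\) is semistable.
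Let \(g\) be any optimal function.
Then~\eqref{eq:better} gives
\begin{equation}\label{eq:slack}
D(f-g)\ge(f-g^0)(x_0)\qquad\text{for every competitor }f\text{ and }\ell_F(x_0)>\rho .
\end{equation}
Taking \(f=g\) shows that \(g=g^0\) on \(\{\ell_F>\rho\}\).
Also \(g\) is the envelope of its lattice values, since otherwise this envelope would have smaller \(D\).
With Lemma~\ref{lem:env}, this proves (a) and (b).

Let \(u\) be as in (c).
Since \(\nu\ge2\), the weight \(\gamma\) is bounded below on every ray parallel to an edge, so \(u\) tends to zero along such rays.
An unbounded cell of \(g\) is the sum of a polytope and a face of \(C\).
On such a cell, convexity shows that \(u\) is nonnegative, nonincreasing along that face, and tends to zero at infinity.
Every point of \(\{g=g^0\}\) lies in an unbounded cell, since \(g\) is constant on a ray issuing from it.

Assume first that \(u\) has compact support.
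For small \(t>0\) the heights \(g+tu\) are at least \(g^0\).
Let \(f_t\) be their envelope, and \(\tilde u=\lim_{t\to0}(f_t-g)/t\).
By Lemma~\ref{lem:env}, \(\tilde u(x)=Ku\) for some decomposition \(K\) computing \(g(x)\).
Hence \(\tilde u\ge u\) by \(g\)-convexity, and~\eqref{eq:slack} yields
\begin{equation}\label{eq:lin}
D(u)\ge\int P(\tilde u-u)+u(x_0)\ge u(x_0)\ge0\qquad\text{if }\ell_F(x_0)>\rho .
\end{equation}

In general, let \(u_\varepsilon\) equal \(u-\varepsilon\) on \(\{g>g^0\}\) and \((u-\varepsilon)_+\) elsewhere.
It has compact support, and it is \(g\)-convex as the limit of \(\max(u-\varepsilon,A(g^0-g))\) for \(A\to\infty\).
On \(C^\circ\), with \(t_0\) adapted to \(\rho_F\), we have \(u-u_\varepsilon=\min(u,\varepsilon)\).
Lemma~\ref{lem:first} therefore gives, for large \(T\),
\[
|D(\zeta(\ell_F/T)u)-D(u_\varepsilon)|\lesssim\|u-u_\varepsilon\|,
\]
and the right side tends to zero with \(\varepsilon\) by dominated convergence.
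So \(D(u)\) exists, and \(D(u)\ge u(x_0)\ge0\) whenever \(\ell_F(x_0)>\rho\).

If \(D(u)=0\), then \(u\) vanishes on \(\{\ell_F>\rho\}\).
Hence \(f_t\) and \(\tilde u\) lie in \(H_F\), and \(u=\tilde u\) almost everywhere by~\eqref{eq:lin}.
As \(u\le\tilde u\) and \(u\) is convex on closed cells, \(u=\tilde u\) everywhere.
\end{proof}

\section{A finite test for asymptotic Chow polystability}\label{sec:global}

\subsection{Reduction to models}

Assume that \((X,L)\) is \(G\)-uniformly K-stable and that all faces are semistable.
Let \(\mathcal G\subset\prod_FH_F\) be the set of families satisfying the constraints of Theorem~\ref{thm:local}(a) at every face.
It is a pointed rational polyhedral cone of models, and it contains the optimal models.
For large \(k\) the map \(g\mapsto g^{(k)}\) is linear on \(\mathcal G\).
Indeed, for each \(x\in k\Delta\), the faces with \(\ell_F(x)\le\rho_F\) have a common vertex \(v\), and then \(g^{(k)}(x)=g_v(x)\).

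Fix an interior point \(o\) of \(\Delta\).
An admissible function on \(k\Delta\) is \emph{normalized} if it is nonnegative and vanishes somewhere on \(ko+\operatorname{span}\Gamma\).
Every admissible \(f\) becomes normalized after subtracting an affine function with slope in \(\Lin(\mathcal V)\).
To see this, minimize \(f\) along the translates of \(\operatorname{span}\Gamma\), and take a supporting function of the result at the image of \(ko\).

\begin{thm}\label{thm:coercive}
There is \(c>0\) such that, for large \(k\) and every normalized \(f\), some \(g\in\mathcal G\) satisfies
\[
J_k(f)\ge J_k(g^{(k)})+c\,\|f-g^{(k)}\| .
\]
\end{thm}

\begin{proof}
The image of \(\mathcal G\) is closed, so we need only consider functions at positive distance from the optimal models.
Suppose that the theorem fails along a sequence \(k\to\infty\).
Choose optimal models \(g\) realizing this distance up to a factor two, and rescale.
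Then \(u=f-g^{(k)}\) satisfies \(\|u\|=1\) and \(\lim J_k(u)\le0\), while
\begin{equation}\label{eq:far}
\|f-g'^{(k)}\|\ge1/2\qquad\text{for every optimal model }g' .
\end{equation}

\emph{Step 1: the interior.}
This step adapts the compactness argument of Donaldson~\cite[\S5]{Don02}.
We have \(f(kx)\lesssim k^{1-n}\), locally uniformly for \(x\) interior to \(\Delta\).
If \(n>r\), this follows from Jensen's inequality on a ball of radius \(\asymp k\), where \(\gamma\gtrsim k^{n-r-1}\).
If \(n=r\), it follows by averaging over the chords of \(\Pi^\circ\) through \(kx\), where \(\Pi=k\Delta\).

For \(x\in\Pi^\circ\), let \(x'\) be the point where the ray from \(ko\) through \(x\) leaves \(\Pi^\circ\).
By convexity and~\eqref{eq:W},
\[
W(x)f(x)\lesssim W(x')\bigl(f(x')+f(ko)\bigr)+d(x)(W-P)(x)f(x).
\]
Integrating gives~\eqref{eq:trace}, so Proposition~\ref{prop:split} applies to \(u\).

The functions \(k^{n-1}f(k\,\cdot)\) converge in the interior of \(\Delta\) to a convex function \(f_\infty\ge0\), which we extend to the boundary by lower semicontinuity.
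By~\eqref{eq:trace}, \((\theta_k-1)\int Pu\) tends to \(\bar s\int_\Delta P_1f_\infty\).
Moreover \(\iota(u)\ge\int_\Delta Q_1f_\infty\), and~\eqref{eq:toric} gives \(D_F(u_F)\ge\frac12\int_FP_1f_\infty\,d\sigma\) for each toric facet.
All \(D_F(u_F)\) are nonnegative by Theorem~\ref{thm:local}(c).
Hence
\[
0\ge\sum_FD_F(u_F)+\iota(u)-\bar s\int_\Delta P_1f_\infty\ge\tfrac12\mathcal L(f_\infty).
\]
Since \(f_\infty\) is an increasing limit of admissible functions,~\eqref{eq:unif} shows that it is affine with slope in \(\Lin(\mathcal V)\).
The normalization gives \(f_\infty(o)=0\), so \(f_\infty=0\).
It follows that \(\iota(u)=0\) and that every \(D_F(u_F)\) vanishes.
In particular \(u_F\in H_F\), with support in \(\{\ell_F\le\rho_F\}\).

\emph{Step 2: constancy along the faces.}
We claim that, for \(y\in C_F\),
\begin{equation}\label{eq:rigid}
\lim_{T\to\infty}\lim\int_{(kF)(T)}\bigl|u(s+y)-u_F(y)/m_F\bigr|\,\omega_F(s)\,ds=0 .
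\end{equation}
We may assume that \(\dim F>0\).
The functions \(m_Fu(ks+y)\) are jointly convex for \(y\) in a chamber.
Since \(\|u\|=1\), they are locally bounded for \(s\) in the relative interior of \(F\), hence uniformly bounded below for bounded \(y\).
Let \(\hat u(s,y)\) be their limit, and \(\bar u(y)\) its \(\omega_F\)-weighted average over \(F\).
Then \(u_F=\bar u+I\), where
\[
I(y)=\lim_{A\to\infty}\lim_{T\to\infty}\lim\int_{(kF)(T)}\bigl(u(s+y)-A/m_F\bigr)_+\,\omega_F(s)\,ds .
\]

The square root of \(I\) is convex on each chamber.
To see this, fiber \((kF)(T)\) by segments from its boundary, at \(t=0\), to the center of \(kF\), at \(t=1\).
On each segment the function \(\phi(t,y)=(u-A/m_F)_+\) is convex and vanishes for \(t\ge t_A\), where \(t_A\to0\) as \(A\to\infty\).
Up to a factor \(1+O(t_A)\), the weight and the Jacobian form a polynomial in \(t\) with nonnegative coefficients.
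Polar coordinates in the region under the graph of \(\phi(\cdot,y)\) give
\[
\int\phi(t,y)\,t^j\,dt=\frac1{j+2}\int_0^{\pi/2}r_\vartheta(y)^{j+2}\cos^j\vartheta\,d\vartheta,
\]
where \(r_\vartheta(y)=\min\{\varrho\ge0:\varrho\sin\vartheta\ge\phi(\varrho\cos\vartheta,y)\}\) is convex in \(y\).
Minkowski's inequality proves the assertion.

On each closed chamber, \(\bar u\) and \(I\) are convex and their sum is affine, so both are affine.
Thus \(I\) is constant on each closed chamber, hence on \(C_F\).
Far inside \(C_F\) we have \(\hat u\ge0\) and \(u_F=0\), so \(I=0\), and \(\hat u=0\) there.

Since \(\bar u\) is affine on a chamber, so is every \(\hat u(s,\cdot)\).
The Hessian of \(\hat u\) is positive semidefinite with vanishing \(yy\)-block, so its mixed block vanishes too.
Hence \(\hat u(s,\cdot)-\hat u(s',\cdot)\) is constant on each closed chamber, and it vanishes far inside.
Therefore \(\hat u(s,\cdot)=u_F\) for every \(s\).
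Together with \(I=0\), this proves~\eqref{eq:rigid}.

\emph{Step 3: a closer model.}
We construct, by descending induction on \(F\), an optimal model \(g'\) such that
\begin{equation}\label{eq:new}
g'_F=g_F+\bigl(u_F+o(1)\bigr)/m_F\qquad\text{in }H_F .
\end{equation}
We use Hoffman's bound~\cite{Hof}: for a solvable system of linear inequalities with a fixed matrix, the distance from a point to the solution set is at most a constant times the violation of the inequalities.
In particular, the optimal value in Theorem~\ref{thm:local}(a) is Lipschitz in the data.

The new data at \(F\) differ from the old by \(o(1/m_F)\), since \(m_F=o(m_{F'})\) for \(F'\supsetneq F\).
Consider \(g_F+u_F/m_F\).
It satisfies the new constraints on the sectors up to \(o(1/m_F)\).
It is admissible up to the same error.
Indeed, admissibility in \(H_F\) amounts to finitely many inequalities between point values, and by Step~2 this function is locally within \(o(1/m_F)\) of \(f(ks+\cdot)\), for \(s\) in the relative interior of \(F\).
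Since \(D_F(u_F)=0\), its objective equals the old optimal value, which is within \(o(1/m_F)\) of the new one.
Hoffman's bound now gives an optimal \(g'_F\) satisfying~\eqref{eq:new}.

By~\eqref{eq:rigid} and~\eqref{eq:new}, all profiles of \(|f-g'^{(k)}|\) vanish.
Proposition~\ref{prop:split}(3) gives \(\lim\|f-g'^{(k)}\|=0\), contradicting~\eqref{eq:far}.
\end{proof}

\subsection{The finite list}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large \(k\), a hinge is nonzero and vanishes on an open set, so it is not affine.
The conditions of the theorem are therefore necessary for any finite set \(\mathcal H\).

Suppose that, for some residue class, a face is not semistable.
Let \(\mathcal H\) consist of the hinge given by Lemma~\ref{lem:laurent}.
Then both sides of each equivalence fail for all large \(k\).

Otherwise, let \(\mathcal H\) consist of the hinges defined by rational generators of the extreme rays of the cones \(\mathcal G\), for all residue classes.
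Let \(k\) be large and assume (1) and (2).
By (1), it suffices to test normalized functions \(f\).
The model \(g\) of Theorem~\ref{thm:coercive} is a combination of the generators with coefficients \(t_h\ge0\), so
\[
J_k(f)\ge\sum_{h\in\mathcal H}t_hU_h(k)+c\,\|f-g^{(k)}\|\ge0 .
\]
This proves semistability.
If all \(U_h(k)\) are positive and \(J_k(f)=0\), then \(g=0\) and \(f=0\), which proves polystability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By~\cite[Proposition~6.9]{DLY}, condition (1) holds at every level as soon as it holds at \(n\) distinct levels.
Each \(U_h\) is either zero or eventually has the sign of its leading coefficient.
All the assertions now follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{Don02}

\bibitem[Aum65]{Aum} R.~J. Aumann, \emph{Integrals of set-valued functions}, J. Math. Anal. Appl. 12 (1965), 1--12.

\bibitem[Del20]{Del1} T.~Delcroix, \emph{The Yau--Tian--Donaldson conjecture for cohomogeneity one manifolds}, arXiv:2011.07135.

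\bibitem[Del23]{Del2} T.~Delcroix, \emph{Uniform K-stability of polarized spherical varieties}, with an appendix by Y.~Odaka, \'Epijournal G\'eom. Alg\'ebrique 7 (2023), Art.~9.

\bibitem[DLY26]{DLY} T.~Delcroix, K.~L. Lee and N.~Yotsutani, \emph{Spherical secondary polytopes and equivariant Chow polytopes}, arXiv:2611.41445.

\bibitem[Don01]{Don01} S.~K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. 59 (2001), 479--522.

\bibitem[Don02]{Don02} S.~K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002), 289--349.

\bibitem[Hof52]{Hof} A.~J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

\bibitem[LY24]{LY} K.~L. Lee and N.~Yotsutani, \emph{Asymptotic Chow stability of uniformly K-stable toric varieties}, arXiv:2405.06883.

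\bibitem[LLW22]{LLW} Y.~Li, Z.~Li and F.~Wang, \emph{Weighted K-stability of \(\mathbb Q\)-Fano spherical varieties}, arXiv:2208.02708.

\bibitem[MS25]{MS} L.~Ma and I.~Smirnov, \emph{Lech--Mumford constant and stability of local rings}, arXiv:2508.19893.

\bibitem[Mab05]{Mab} T.~Mabuchi, \emph{An energy-theoretic approach to the Hitchin--Kobayashi correspondence for manifolds, I}, Invent. Math. 159 (2005), 225--243.

\bibitem[Mum77]{Mum} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977), 39--110.

\bibitem[RT07]{RT} J.~Ross and R.~P. Thomas, \emph{A study of the Hilbert--Mumford criterion for the stability of projective varieties}, J. Algebraic Geom. 16 (2007), 201--255.

\bibitem[Sz\'e06]{Sze} G.~Sz\'ekelyhidi, \emph{Extremal metrics and K-stability}, Ph.D. thesis, arXiv:math/0611002.

\bibitem[Yot26]{Yot} N.~Yotsutani, \emph{Quantized semistable decompositions and external-boundary localization via secondary polytopes}, arXiv:2612.36819.

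\end{thebibliography}

\end{document}
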